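\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\rd}{{\mathrm d}}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
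\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\title[Hyperk\"ahler triples and the Dirichlet problem]{Hyperk\"ahler triples
on a $4$-manifold with boundary and the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fine, Lotay and Singer showed that the hyperk\"ahler triples on a compact
4-manifold with boundary, taken up to diffeomorphisms fixing the boundary, form
an infinite-dimensional manifold. Its tangent space is spanned by closed
anti-self-dual triples and Lie derivatives. We give a short proof of their
theorem from two Dirichlet problems. The first, for vector fields, fixes the
gauge. The second, for functions, gives both an explicit quadratic chart and the
tangent space. We also show that the moduli space of smooth triples is a
Fr\'echet manifold, with no hypothesis on the mean curvature of the boundary.
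\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the deformations of hyperk\"ahler structures on a compact,
connected, oriented $4$-manifold $X$ with non-empty boundary $Y$. A
\emph{hyperk\"ahler triple} on $X$ consists of three closed $2$-forms
$\omega=(\omega_1,\omega_2,\omega_3)$ such that
\begin{equation}\label{hk}
\omega_i\wedge\omega_j=2\delta_{ij}\,\mu
\end{equation}
for some positive volume form $\mu$. Such a triple determines a Ricci-flat
metric $g$ with volume form $\mu$, for which the $\omega_i$ are a parallel frame
of $\Lambda^2_+$; see \cite{Donaldson,Hitchin}.

Motivated by Bryant's thickening theorem \cite{Bryant}, Fine, Lotay and Singer
\cite{FLS} determined the local structure of the moduli space of these triples.
There is a parallel theory for Einstein metrics, due to Anderson
\cite{Anderson}. Donaldson \cite{DonaldsonBVP} and Liu \cite{Liu} have since
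studied related boundary value and compactness problems. Our purpose is to give
a simpler proof of the main theorem of \cite{FLS}.

\subsection{Overview of results}

\subsubsection{The set-up}

We keep the notation of \cite{FLS}. Let $\cF^s$ be the space of triples $\eta$
of $2$-forms of Sobolev class $H^s$ with $\sum\eta_i^2>0$, and let
$\cH^s\subset\cF^s$ consist of the hyperk\"ahler triples. The group
$\cG_0^{s+1}$ of $H^{s+1}$-diffeomorphisms of $X$ which fix $Y$ pointwise acts by
pull-back. The moduli space is $\cM^s=\cH^s/\cG_0^{s+1}$, with the quotient
topology. A symbol without its Sobolev index denotes the corresponding space of
objects smooth up to the boundary.

Given $\omega\in\cH$, vector fields act infinitesimally by
\[
Lv=\cL_v\omega=\rd(\iota_v\omega).
\]
Write $L^*$ for the formal adjoint of $L$ and $\cZ^2_-(X)$ for the closed
anti-self-dual (ASD) $2$-forms, and put
\[
\cS^s=H^s(X,\Lambda^2\otimes\RR^3)\cap\ker L^*,\qquad
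\cW^{s+1}=H^{s+1}(X,TX)\cap\ker L^*L.
\]

\subsubsection{Local structure of $\cM$}

The following is \cite[Theorem~1.1]{FLS}, where it is stated for $s>4$.

\begin{thm}\label{main}
Let $\omega\in\cH$ and let $s>3$ be real.
\begin{enumerate}
\item[(i)] The map $\chi\mapsto[\omega+\chi]$ is a homeomorphism from a ball
about $0$ in $\cS^s$ onto a neighbourhood of $[\omega]$ in $\cF^s/\cG_0^{s+1}$.
\item[(ii)] Near $\omega$, the hyperk\"ahler triples in $\omega+\cS^s$ form a
smooth submanifold. Its tangent space at $\omega$ is the closed subspace
\begin{equation}\label{tangent}
[\cZ^2_-(X)\otimes\RR^3\cap H^s]+L(\cW^{s+1})
\subset H^s(X,\Lambda^2\otimes\RR^3),
\end{equation}
and $[\omega]$ has a neighbourhood in $\cM^s$ homeomorphic to a neighbourhood of
$0$ in \eqref{tangent}.
\end{enumerate}
\end{thm}

The charts that we construct respect smoothness up to the boundary. This gives
our second result.

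\begin{thm}\label{frechet}
The space $\cM=\cH/\cG_0$ is a Hausdorff Fr\'echet manifold, modelled near
$[\omega]$ on $[\cZ^2_-(X)\otimes\RR^3]+L(\cW)$.
\end{thm}

A Fr\'echet structure appears in \cite[Theorem~1.7]{FLS} for the part of $\cM$
where $Y$ has positive mean curvature. The description of the tangent space by
boundary frequencies in \cite[Theorems~1.6 and~1.7]{FLS} is a separate question,
and we do not reprove it; see Remark~\ref{frequency}.

\subsubsection{The method and its sources}

In \cite{FLS}, part (i) follows the Ebin--Palais construction
\cite{Ebin,Tromba}, which needs a normal bundle to the orbit and properness of
the action in $H^{s+1}$. For part (ii), closed forms are parametrised by Hodge
theory on manifolds with boundary, and two gauge conditions are combined into an
operator of mixed order. That operator is shown to be a submersion by means of a
twisted Dirac operator and a Neumann problem.

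Here existence in part (i) is one application of the implicit function theorem,
and uniqueness follows from the Arzel\`a--Ascoli theorem and an integration by
parts. Part (ii) rests on the single operator
\[
RA=2\,\rd\rd^*\big((GA)\,\omega\big),
\]
where $A$ is a $3\times3$ matrix of functions and $G$ is the scalar Dirichlet
Green operator. The triple $RA$ is exact and has self-dual part $A\omega$. The
point of our proof is that the quaternion relations give two more properties. If
$A$ is symmetric and trace-free then $RA$ \emph{already lies in $\ker L^*$}, so
the hyperk\"ahler equation can be solved without leaving the slice. If $A$ is
scalar plus skew then $RA$ \emph{is a Lie derivative of $\omega$}, which gives
\eqref{tangent}.

Several ingredients are borrowed. The reduction of the linearised equation to a
scalar Laplacian is familiar in gluing problems
\cite{SchroersSinger,SunZhang,Salm}. Closest to our use of it is Biquard's right
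inverse for folded hyperk\"ahler metrics \cite[\S4]{Biquard}, which is also
built from scalar boundary problems. Our chart is a Kuranishi map
\cite{Kuranishi}. Letting diffeomorphisms act only on the smooth tensor is
Ebin's device, also familiar from the harmonic map gauge, and the use of the
Christoffel symbols in \eqref{christoffel} goes back to Ebin and Palais. For a
version of Ebin's theorem with boundary, see
\cite[Proposition~11]{BrendleMarques}. From \cite{FLS} we take the Dirichlet
problem for $L^*L$ and the idea of subtracting a Lie derivative to remove the
self-dual part of a tangent vector. No result of \cite{FLS} is assumed.

\subsection{Contents}

Part (i) of Theorem~\ref{main} is proved in \S\ref{sec.slice}, and part (ii) in
\S\S\ref{sec.equation}--\ref{sec.tangent}. Theorem~\ref{frechet} is deduced in
\S\ref{sec.smooth}, which is not needed for Theorem~\ref{main}.

\section{A slice for the action of diffeomorphisms}\label{sec.slice}

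\subsection{Background}

Fix $\omega\in\cH$ and $s>3$. Apart from the implicit function theorem, we use
three standard analytic facts.
\begin{enumerate}
\item[(A1)] We have $H^s\subset C^1$, and multiplication is bounded
$H^s\times H^s\to H^s$ and $H^s\times H^{s-1}\to H^{s-1}$. A smooth
fibre-preserving map between open subsets of vector bundles induces a smooth map
on $H^s$ sections. See \cite{Palais} and \cite[Chapter~13]{Taylor}.
\item[(A2)] The group $\cG_0^{s+1}$ is a topological group and acts continuously
on $H^s$ tensors \cite{Ebin,EbinMarsden}. For non-integer $s$, apply
\cite[Appendix~B]{IKT} to the double of $X$.
\item[(A3)] Let $D$ be a strongly elliptic second order operator with smooth
coefficients, and let $r\geq0$. If $u\in H^1$, $u|_Y=0$ and $Du\in H^r$, then
$u\in H^{r+2}$. If $\langle Du,u\rangle\geq c\|u\|^2_{H^1}$ whenever $u|_Y=0$,
with $c>0$, then $D\colon\{u\in H^{r+2}:u|_Y=0\}\to H^r$ is an isomorphism. See
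\cite[Chapter~5]{Taylor}.
\end{enumerate}
Unlabelled norms $\|\cdot\|$ and products $\langle\cdot,\cdot\rangle$ are those
of $L^2$, and $(\cdot,\cdot)$ is the pointwise inner product.

We identify vectors with $1$-forms using $g$, and define $J_iv=\iota_v\omega_i$.
Equivalently, $J_iv=*(\omega_i\wedge v)$. The $J_i$ are parallel, orthogonal and
skew. Replacing $\omega$ by $-\omega$ if necessary, which does not affect the
theorems, we have
\begin{equation}\label{quaternion}
J_iJ_j=-\delta_{ij}+\sum_k\epsilon_{ijk}J_k.
\end{equation}
In this notation,
\begin{equation}\label{LLstar}
(Lv)_i=\rd J_iv,\qquad L^*\theta=-\sum_iJ_i\rd^*\theta_i.
\end{equation}
Since $\omega_i$ is parallel, a function $f$ and a $1$-form $v$ satisfy
\begin{equation}\label{parallel}
\rd^*(f\omega_i)=-J_i\rd f,\qquad \rd^*J_iv=(\rd v,\omega_i),\qquad
\Delta(f\omega_i)=(\Delta f)\omega_i,
\end{equation}
where $\Delta=\rd\rd^*+\rd^*\rd$. The second identity is the adjoint of the
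first.

Let $\cV_0^{s+1}$ be the space of $H^{s+1}$ vector fields vanishing on $Y$.

\begin{lem}\label{coercive}
There is $c>0$ such that $\|Lv\|\geq c\|v\|_{H^1}$ for all $v\in H^1$ with
$v|_Y=0$. The operator $L^*L\colon\cV_0^{s+1}\to H^{s-1}(X,TX)$ is strongly
elliptic and is an isomorphism.
\end{lem}

\begin{proof}
By density we may take $v$ smooth and supported in the interior. As $g$ is
Ricci-flat, Bochner's formula gives $\|\rd a\|^2+\|\rd^*a\|^2=\|\nabla a\|^2$
for $a=v$ and for $a=J_iv$. By \eqref{parallel} and Stokes' theorem,
$\sum\|\rd^*J_iv\|^2=2\|\rd_+v\|^2=\|\rd v\|^2$. Therefore
\[
\|Lv\|^2=3\|\nabla v\|^2-\|\rd v\|^2=2\|\nabla v\|^2+\|\rd^*v\|^2.
\]
Thus $L^*L=2\nabla^*\nabla+\rd\rd^*$, and the claims follow from the Poincar\'e
inequality and (A3).
\end{proof}

Extend $g$ and $\omega$ smoothly, in any way, a little beyond $Y$, and set
$\phi_v(x)=\exp_xv(x)$. If $v$ vanishes on $Y$ and is $C^1$-small, then
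$|v|\leq\frac12\dist(\cdot,Y)$. So these geodesics stay in $X$, and $\phi_v$ is
a diffeomorphism of $X$ fixing $Y$ pointwise. Conversely, every such
diffeomorphism which is $C^1$-close to the identity arises from a $C^1$-small
$v$ with $v|_Y=0$. The value of $\phi_v^*\omega$ at a point is a smooth function
of $(v,\nabla v)$ at that point, with linearisation $Lv$ at $v=0$. By (A1), the
map $v\mapsto\phi_v^*\omega$ is therefore smooth from a neighbourhood of $0$ in
$\cV_0^{s+1}$ to $\cF^s$.

Finally, if the matrix $(\eta_i\wedge\eta_j)$ of a triple $\eta$ is positive
definite, as it is for $\eta$ near $\omega$, there is a unique metric $g_\eta$
with volume form $\frac16\sum\eta_i^2$ making the $\eta_i$ self-dual
\cite{Donaldson}. It is a smooth pointwise function of $\eta$, and
$g_{\phi^*\eta}=\phi^*g_\eta$.

\subsection{Existence}

\begin{prop}\label{existence}
There are an open neighbourhood $U$ of $\omega$ in $\cF^s$ and a continuous map
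$\sigma\colon U\to\cS^s$ such that $\omega+\sigma(\eta)$ lies in the orbit of
$\eta$ for all $\eta\in U$, and $\sigma(\omega+\chi)=\chi$ for all small
$\chi\in\cS^s$.
\end{prop}

\begin{proof}
For a triple $\tau$ near $\omega$, let $*_\tau$ be the Hodge star of $g_\tau$
and put
\[
L^*_\tau\theta=\sum_i*_\tau(\tau_i\wedge*_\tau\rd*_\tau\theta_i).
\]
Then $L^*_\omega=L^*$ by \eqref{LLstar}, and the formula commutes with
pull-back. For $(v,\eta)$ near $(0,\omega)$ in $\cV_0^{s+1}\times\cF^s$, define
\begin{equation}\label{Phi}
\Phi(v,\eta)=L^*_{\phi_v^*\omega}(\eta-\phi_v^*\omega)
=\phi_v^*\,L^*\big((\phi_v^{-1})^*\eta-\omega\big).
\end{equation}
In the first expression only the smooth triple $\omega$ is pulled back, so
$\Phi$ is a smooth map to $H^{s-1}$ by (A1). We have $\Phi(0,\omega)=0$, and the
derivative in $v$ there is $-L^*L$, an isomorphism by Lemma~\ref{coercive}. The
implicit function theorem gives a locally unique solution $v(\eta)$ of $\Phi=0$,
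smooth in $\eta$. Set
\[
\sigma(\eta)=(\phi_{v(\eta)}^{-1})^*\eta-\omega.
\]
This is continuous by (A2), and it lies in $\cS^s$ by the second expression in
\eqref{Phi}. For small $\chi\in\cS^s$ we have $\Phi(0,\omega+\chi)=0$, so
$v(\omega+\chi)=0$ and $\sigma(\omega+\chi)=\chi$.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{uniqueness}
There is $\delta>0$ with the following property. If $\chi,\chi'\in\cS^s$ have
$C^1$ norm less than $\delta$, and $\phi\in\cG_0^{s+1}$ satisfies
$\phi^*(\omega+\chi)=\omega+\chi'$, then $\phi=\id$.
\end{prop}

\begin{proof}
Otherwise there are $\chi_n,\chi_n'\in\cS^s$ tending to $0$ in $C^1$ and
$\phi_n\neq\id$ with $\phi_n^*(\omega+\chi_n)=\omega+\chi_n'$.

We first show that a subsequence of the $\phi_n$ tends to the identity in $C^1$.
The metrics $g_n=g_{\omega+\chi_n}$ and $h_n=g_{\omega+\chi'_n}=\phi_n^*g_n$
both tend to $g$ in $C^1$. Hence the first derivatives of the $C^2$ maps
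$\phi_n$ are uniformly bounded. So are the second derivatives, by the
transformation law for Christoffel symbols (with the summation convention)
\begin{equation}\label{christoffel}
\p_a\p_b\phi_n^c=\Gamma(h_n)^e_{ab}\,\p_e\phi_n^c
-\big(\Gamma(g_n)^c_{ef}\circ\phi_n\big)\,\p_a\phi_n^e\,\p_b\phi_n^f.
\end{equation}
By Arzel\`a--Ascoli a subsequence converges in $C^1$, and then in $C^2$ by
\eqref{christoffel}. The limit $\phi\colon X\to X$ satisfies $\phi^*g=g$ and
$\phi|_Y=\id$. Along $Y$ its differential is orthogonal, fixes $TY$ and cannot
send the inward normal outwards, so it is the identity. Thus $\phi$ fixes
pointwise every geodesic leaving $Y$ orthogonally. A shortest path from $Y$ to
any point of $X$ is such a geodesic, so $\phi=\id$.

Along this subsequence we may now write $\phi_n=\phi_{v_n}$, where $v_n|_Y=0$
and $v_n\to0$ in $C^1$. Dropping the index $n$, we have
\[
\chi'-\chi=Lv+E,\qquad
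E=(\phi_v^*\omega-\omega-Lv)+(\phi_v^*\chi-\chi).
\]
Taylor's theorem for the first bracket and the mean value theorem for the second
give the pointwise bound
\[
|E|\leq C\big(\|v\|_{C^1}+\|\chi\|_{C^1}\big)\big(|v|+|\nabla v|\big),
\]
with $C$ depending only on $\omega$. Since $L^*(\chi'-\chi)=0$ and $v|_Y=0$,
integration by parts gives $\langle Lv+E,Lv\rangle=0$. By Lemma~\ref{coercive},
\[
c\|v\|_{H^1}\leq\|Lv\|\leq\|E\|
\leq C'\big(\|v\|_{C^1}+\|\chi\|_{C^1}\big)\|v\|_{H^1}.
\]
For large $n$ this forces $v_n=0$, contradicting $\phi_n\neq\id$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(i)}\label{proof.i}

Let $B\subset\cS^s$ be an open ball about $0$, so small that
Proposition~\ref{uniqueness} applies on $B$ and $\sigma(\omega+\chi)=\chi$ for
$\chi\in B$. Then $\chi\mapsto[\omega+\chi]$ is continuous and injective on $B$.
If $V\subset B$ is open, the orbits meeting $\omega+V$ are exactly those meeting
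the open set $\sigma^{-1}(V)\subset\cF^s$, so their union is open. Hence the map
is open as well.\qed

\section{The hyperk\"ahler equation in the slice}\label{sec.equation}

\subsection{Prescribing the self-dual part}

For a $3\times3$ matrix $A$ of functions, let $A\omega$ be the triple with
entries $\sum_jA_{ij}\omega_j$. Every self-dual triple has this form for a
unique $A$. Let $G\colon H^s\to H^{s+2}$ be the inverse of $\Delta$ on functions
vanishing on $Y$, given by (A3). Applying $G$ to each entry of $A$, define
\[
RA=2\,\rd\rd^*\big((GA)\,\omega\big).
\]
Then $R$ is a bounded operator from $H^s$ matrices to exact $H^s$ triples.

\begin{prop}\label{R}
Let $A$ be a matrix of $H^s$ functions.
\begin{enumerate}
\item[(a)] The self-dual part of $RA$ is $A\omega$.
\item[(b)] If $A$ is symmetric and trace-free, then $L^*RA=0$.
\item[(c)] If $A$ is the sum of a scalar matrix and a skew matrix, then $RA=Lv$
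for a vector field $v\in H^{s+1}$, which is smooth if $A$ is.
\end{enumerate}
\end{prop}

\begin{proof}
Put $u=GA$, so that $\Delta(u\omega)=A\omega$ by \eqref{parallel}.

(a) For a self-dual form $\beta$, the identity $\rd^*=-*\rd*$ gives
$\rd^*\rd\beta=*\rd\rd^*\beta$. Hence $\Delta\beta=2(\rd\rd^*\beta)_+$. Now take
$\beta=u\omega$.

(b) Since $(\rd^*)^2=0$, we have
$\rd^*RA=2\rd^*\Delta(u\omega)=2\rd^*(A\omega)$. By \eqref{LLstar} and
\eqref{parallel},
\begin{equation}\label{LstarR}
L^*RA=2\sum_{i,j}J_iJ_j\,\rd A_{ij}.
\end{equation}
By \eqref{quaternion}, this involves only the trace and the skew part of $A$.

(c) The matrix $u$ is also scalar plus skew, say
$u_{ij}=f\delta_{ij}+\sum_k\epsilon_{ijk}\xi_k$. By \eqref{parallel} and
\eqref{quaternion},
\[
\rd^*(u\omega)_i=-J_i\rd f-\sum_{j,k}\epsilon_{ijk}J_j\rd\xi_k
=J_i\Big(\sum_kJ_k\rd\xi_k-\rd f\Big)+\rd\xi_i.
\]
Applying $2\rd$ gives $RA=Lv$ with $v=2\big(\sum_kJ_k\rd\xi_k-\rd f\big)$.
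\end{proof}

\subsection{A quadratic chart}

Write $s^2_0$ for the symmetric trace-free part of a matrix. For a triple
$\theta$ with self-dual part $A\omega$, put
\[
P\theta=s^2_0(A),\qquad
q(\theta)=\tfrac14\,s^2_0\big(\theta_i\wedge\theta_j/\mu\big).
\]
We have
\[
(\omega_i+\theta_i)\wedge(\omega_j+\theta_j)
=2(\delta_{ij}+A_{ij}+A_{ji})\mu+\theta_i\wedge\theta_j.
\]
So for small $\theta$, the triple $\omega+\theta$ is hyperk\"ahler exactly when
$\rd\theta=0$ and $P\theta+q(\theta)=0$. Consider the Hilbert spaces
\[
\cE^s=\{\theta\in\cS^s:\rd\theta=0\},\qquad
\cT^s=\{\theta\in\cE^s:P\theta=0\}.
\]
Thus $\cT^s$ is the space of solutions of the linearised equation in the slice.

\begin{thm}\label{chart}
The map
\[
\kappa(\theta)=\theta+Rq(\theta)
\]
is a diffeomorphism between neighbourhoods of $0$ in $\cE^s$, with derivative
the identity at $0$. For small $\theta\in\cE^s$, the triple $\omega+\theta$ is
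hyperk\"ahler if and only if $\kappa(\theta)\in\cT^s$.
\end{thm}

\begin{proof}
The matrix $q(\theta)$ is symmetric and trace-free, so the exact triple
$Rq(\theta)$ lies in $\cE^s$ by Proposition~\ref{R}(b). By (A1), $Rq$ is a
bounded quadratic map of $\cE^s$ to itself, and the inverse function theorem
gives the first claim. The second holds because
$P\kappa(\theta)=P\theta+q(\theta)$, by Proposition~\ref{R}(a).
\end{proof}

\section{The tangent space}\label{sec.tangent}

\begin{prop}\label{T}
We have $\cT^s=[\cZ^2_-(X)\otimes\RR^3\cap H^s]+L(\cW^{s+1})$.
\end{prop}

\begin{proof}
A closed ASD triple is coclosed and has no self-dual part, so it lies in
$\cT^s$. For any vector field $v$ the triple $Lv$ is closed, and applying
$\cL_v$ to \eqref{hk} shows that $PLv=0$. Hence $L(\cW^{s+1})\subset\cT^s$ too.

Conversely, let $\theta\in\cT^s$ have self-dual part $A\omega$. Since
$P\theta=0$, the matrix $A$ is scalar plus skew, so $RA=Lv$ with $v\in H^{s+1}$
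by Proposition~\ref{R}(c). The triple $\theta-Lv$ is closed, and it is ASD by
Proposition~\ref{R}(a). It is therefore annihilated by $L^*$, and so
$L^*Lv=L^*\theta=0$. Thus $\theta=(\theta-Lv)+Lv$ with $v\in\cW^{s+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Since $\cH^s$ is invariant and the quotient map is open, $\cM^s$ is a
topological subspace of $\cF^s/\cG_0^{s+1}$. By part (i), a neighbourhood of
$[\omega]$ in $\cM^s$ is homeomorphic to a neighbourhood of $\omega$ in
$\cH^s\cap(\omega+\cS^s)$. By Theorem~\ref{chart}, this set is a submanifold
near $\omega$, with tangent space $\cT^s$ and chart
$\omega+\theta\mapsto\kappa(\theta)\in\cT^s$. Proposition~\ref{T} identifies the
closed subspace $\cT^s$ with \eqref{tangent}.
\end{proof}

The proof also gives a complement to the ASD triples. Let $\cO^s$ be the space
of $H^s$ matrices $A_{ij}=f\delta_{ij}+\sum_k\epsilon_{ijk}\xi_k$ satisfying
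$3\,\rd f=2\sum_kJ_k\rd\xi_k$. By \eqref{LstarR}, this equation says that
$L^*RA=0$.

\begin{cor}\label{direct}
We have $\cT^s=[\cZ^2_-(X)\otimes\RR^3\cap H^s]\oplus R(\cO^s)$, and
$R(\cO^s)\subset L(\cW^{s+1})$.
\end{cor}

\begin{proof}
The inclusion follows from Proposition~\ref{R}(c). The summands span by the
proof of Proposition~\ref{T}, and the sum is direct by Proposition~\ref{R}(a).
\end{proof}

\section{The moduli space of smooth triples}\label{sec.smooth}

In this section we fix $s=5$ and use one more standard fact
\cite[\S6.8]{Morrey}.
\begin{enumerate}
\item[(A4)] Let $u\in C^3(X)$ vanish on $Y$ and solve a non-linear second order
system with smooth coefficients. If the linearisation at $u$ is strongly
elliptic, then $u$ is smooth up to the boundary.
\end{enumerate}

\begin{lem}\label{smooth}
After shrinking their domains in $H^s$, the maps $\sigma$ and $\kappa^{-1}$ send
smooth triples to smooth triples, and they are smooth for the $C^\infty$
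topology.
\end{lem}

\begin{proof}
Each map is obtained from the small solution $u(p)$, given by the implicit
function theorem, of a Dirichlet problem $F(u,p)=0$, $u|_Y=0$. The parameter $p$
is a small $H^s$ triple. For $\sigma$ we take $F(u,p)=-\Phi(u,\omega+p)$. For
$\kappa^{-1}$ we take $u$ to be a symmetric trace-free $H^{s+2}$ matrix and
\[
F(u,p)=\Delta u+q\big(p+2\rd\rd^*(u\omega)\big).
\]
Indeed, if $p\in\cE^s$ and $\theta=p+2\rd\rd^*(u(p)\omega)$, then
$\theta=p+R\Delta u(p)=p-Rq(\theta)$, so $\theta=\kappa^{-1}(p)$.

In both cases $F$ is a differential operator of second order in $u$. Its
linearisation in $u$ at $(0,0)$ is $L^*L$ or $\Delta$, which is strongly
elliptic and invertible. Both properties persist at $(u(p),p)$ for all $p$ in a
fixed $H^s$ ball. If $p$ is a smooth point of this ball, then $u(p)$ is smooth
by (A4). The linearisation then has smooth coefficients, so by the regularity
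statement in (A3) it is invertible on the Sobolev spaces of every higher order.
Apply the implicit function theorem in those spaces. By local uniqueness, the
resulting solutions agree with $u(\cdot)$ near $p$. So $u(\cdot)$ is smooth near
$p$ at every Sobolev level, and hence for the $C^\infty$ topology. Finally,
inversion and pull-back are smooth operations in that topology \cite{Hamilton}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frechet}]
The diffeomorphisms $\phi_{v(\eta)}$ are smooth for smooth $\eta$, as we have
just seen. So the arguments of \S\ref{proof.i} and \S\ref{sec.tangent} apply to
smooth triples and the group $\cG_0$. They show that
\[
\zeta\longmapsto[\omega+\kappa^{-1}(\zeta)]
\]
is a homeomorphism from a neighbourhood of $0$ in
$\cT=[\cZ^2_-(X)\otimes\RR^3]+L(\cW)$ onto an open subset of $\cM$.

Suppose that the image of $\zeta_0$ lies in a second such chart, centred at
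$\omega'$, with data $\sigma'$, $\kappa'$ and $B'$. Choose $\psi\in\cG_0$ with
$\psi^*(\omega+\kappa^{-1}(\zeta_0))\in\omega'+B'$. Near $\zeta_0$ the
transition map is
\[
\zeta\longmapsto\kappa'\circ\sigma'\big(\psi^*(\omega+\kappa^{-1}(\zeta))\big),
\]
which is smooth by Lemma~\ref{smooth}.

For the Hausdorff property, let $\eta_n\to\eta$ and $\phi_n^*\eta_n\to\eta'$ in
$\cH$, with $\phi_n\in\cG_0$. The first derivatives of $\phi_n^{\pm1}$ are
bounded, and differentiating \eqref{christoffel} bounds all the others. A
subsequence therefore converges to some $\phi\in\cG_0$ with $\phi^*\eta=\eta'$.
So the orbit relation is closed. As the quotient map is open, $\cM$ is
Hausdorff.
\end{proof}

\begin{rmk}\label{frequency}
When $Y$ has positive mean curvature, \cite[Theorem~1.7]{FLS} gives a splitting
$\cT=[\cZ^2_-(X)\otimes\RR^3]\oplus L(\cW_+)$, different from that of
Corollary~\ref{direct}. Here $\cW_+\subset\cW$ is defined by a spectral
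condition on $Y$. This condition implies that the coexact part of the pull-back
$b\in\Omega^1(Y)$ of any element of $\cW_+$ lies in the positive spectral
subspace of $*\rd$, so that $\int_Yb\wedge\rd b\geq0$. That splitting needs a
further hypothesis, for the following reason.

Suppose that it holds, and let $\alpha$ be a closed $2$-form supported in the
interior of $X$. Proposition~\ref{R}(a) gives a $1$-form $a$ with
$\rd_+a=\alpha_+$. By Lemma~\ref{coercive}, $a=v+w$ with $v|_Y=0$ and $w\in\cW$.
Choose $w'\in\cW_+$ such that $L(w-w')$ is ASD. By \eqref{quaternion} and
\eqref{parallel}, any vector field $z$ satisfies
$((Lz)_1,\omega_2)=-(\rd z,\omega_3)$ and the cyclic permutations of this
identity. So $\rd_+w=\rd_+w'$, and $\alpha-\rd(v+w')$ is ASD. With $b$ the
pull-back of $w'$ to $Y$, Stokes' theorem gives
\[
0\geq\int_X\big(\alpha-\rd(v+w')\big)^2
=\int_X\alpha^2+\int_Yb\wedge\rd b\geq\int_X\alpha^2.
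\]
Now take $X$ to be a thin tubular neighbourhood of a surface of positive
self-intersection in a hyperk\"ahler K3 surface. Its boundary has positive mean
curvature, but the Thom form has $\int_X\alpha^2>0$. Theorems~\ref{main}
and~\ref{frechet} and Corollary~\ref{direct} hold for this example, as for all
others.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Anderson} M.~T.~Anderson, {\it On boundary value problems for Einstein
metrics}, Geom.~Topol.~{\bf 12} (2008), 2009--2045.

\bibitem{Biquard} O.~Biquard, {\it M\'etriques hyperk\"ahl\'eriennes pli\'ees},
arXiv:1503.04128.

\bibitem{BrendleMarques} S.~Brendle and F.~C.~Marques, {\it Scalar curvature
rigidity of geodesic balls in $S^n$}, J.~Differential Geom.~{\bf 88} (2011),
379--394.

\bibitem{Bryant} R.~L.~Bryant, {\it Nonembedding and nonextension results in
special holonomy}, in The many facets of geometry, Oxford University Press,
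2010, 346--367.

\bibitem{Donaldson} S.~K.~Donaldson, {\it Two-forms on four-manifolds and
elliptic equations}, in Inspired by S.~S.~Chern, Nankai Tracts Math.~{\bf 11},
World Scientific, 2006, 153--172.

\bibitem{DonaldsonBVP} S.~K.~Donaldson, {\it Boundary value problems in
dimensions seven, four and three related to exceptional holonomy},
arXiv:1708.01649.

\bibitem{Ebin} D.~Ebin, {\it The manifold of Riemannian metrics},
Proc.~Sympos.~Pure Math.~{\bf 15} (1970), 11--40.

\bibitem{EbinMarsden} D.~Ebin and J.~Marsden, {\it Groups of diffeomorphisms and
the motion of an incompressible fluid}, Ann.~of Math.~{\bf 92} (1970), 102--163.

\bibitem{FLS} J.~Fine, J.~D.~Lotay and M.~Singer, {\it The space of
hyperk\"ahler metrics on a $4$-manifold with boundary}, Forum Math.~Sigma
{\bf 5} (2017), e6. Theorem numbers refer to arXiv:1603.08170.

\bibitem{Hamilton} R.~S.~Hamilton, {\it The inverse function theorem of Nash and
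Moser}, Bull.~Amer.~Math.~Soc.~{\bf 7} (1982), 65--222.

\bibitem{Hitchin} N.~Hitchin, {\it Hyper-K\"ahler manifolds}, Ast\'erisque
{\bf 206} (1992), 137--166.

\bibitem{IKT} H.~Inci, T.~Kappeler and P.~Topalov, {\it On the regularity of the
composition of diffeomorphisms}, Mem.~Amer.~Math.~Soc.~{\bf 226} (2013),
no.~1062; arXiv:1107.0488.

\bibitem{Kuranishi} M.~Kuranishi, {\it New proof for the existence of locally
complete families of complex structures}, in Proceedings of the Conference on
Complex Analysis (Minneapolis, 1964), Springer, 1965, 142--154.

\bibitem{Liu} H.~Liu, {\it A compactness theorem for hyperk\"ahler 4-manifolds
with boundary}, arXiv:2202.07151.

\bibitem{Morrey} C.~B.~Morrey, {\it Multiple integrals in the calculus of
variations}, Springer, 1966.

\bibitem{Palais} R.~S.~Palais, {\it Foundations of global non-linear analysis},
Benjamin, 1968.

\bibitem{Salm} W.~A.~Salm, {\it Construction of gravitational instantons with
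non-maximal volume growth via codimension-1 collapse}, arXiv:2406.16318.

\bibitem{SchroersSinger} B.~J.~Schroers and M.~A.~Singer, {\it $D_k$
gravitational instantons as superpositions of Atiyah--Hitchin and Taub--NUT
geometries}, arXiv:2004.02759.

\bibitem{SunZhang} S.~Sun and R.~Zhang, {\it Collapsing geometry of
hyperk\"ahler 4-manifolds and applications}, arXiv:2108.12991.

\bibitem{Taylor} M.~E.~Taylor, {\it Partial differential equations},
Vols.~I--III, Springer, 1996.

\bibitem{Tromba} A.~J.~Tromba, {\it Teichm\"uller theory in Riemannian
geometry}, Birkh\"auser, 1992.

\end{thebibliography}
\end{document}
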